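\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Eul}{{\mathcal E}}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\str}{\operatorname{str}}

\title{A short proof of the invariance of torsion\\ in Morse--Novikov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hutchings proved that for a closed 1-form, the torsion of the Novikov
complex times the zeta function of the gradient flow depends only on
the cohomology class, and equals Reidemeister torsion.  We give a
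short proof which involves no bifurcation analysis and no cellular or
rational approximation.  An energy estimate controls the leading term
of the product, and its logarithmic derivative is an intersection
number.
\end{abstract}

Hutchings and Lee \cite{hl1,hl2} attached an invariant $I$ to the
gradient flow of a circle-valued Morse function, combining its flow
lines with its closed orbits, and identified $I$ with Reidemeister
torsion.  Their proofs cut the manifold along a level set.  Hutchings
\cite{h} then treated all closed 1-forms by following $I$ through the
five bifurcations of a generic family of flows.  Two of these produce
orbits which are broken arbitrarily often, and most of the work goes
into controlling them.  Another route, due to Pajitnov \cite{paj} and
Sch\"utz \cite{sch1,sch2}, first handles a dense class of ``cellular''
gradients of rational forms, and then removes both restrictions by
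approximation.

Here we prove the theorems of \cite{h} in their full generality by a
more direct argument.  To compare $I$ for two flows, we push a single
compact chain in a cover of $X\times X$ along each of them.  The
closed orbits of intermediate flows play no role.

In \S\ref{sec:I} we recall the definitions, state the theorems, and
explain the idea of the proof and its sources.  Invariance is proved
in \S\ref{sec:leading} and \S\ref{sec:derivative}, and the comparison
with topological torsion follows in \S\ref{sec:B}.  Some closing
comments are in \S\ref{sec:conclusion}.  Two brief appendices collect
what we need about torsion and Euler structures.

\section{The invariant $I$}
\label{sec:I}

\subsection{Setup}

Let $X$ be a closed connected $n$-manifold with $\chi(X)=0$, not
necessarily orientable.  Given a closed 1-form $\alpha$ and a metric
$g$, put $V=g^{-1}\alpha$ and let $\phi_t$ be the flow of $-V$.  A
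nondegenerate zero $p$ of $\alpha$ has an index $|p|$, a descending
manifold $\D(p)$ of dimension $|p|$, and an ascending manifold $\A(p)$
of codimension $|p|$.  We orient $\D(p)$, which coorients $\A(p)$.
The pair $(\alpha,g)$ is {\bf Morse--Smale} if all zeroes are
nondegenerate and all these manifolds meet transversely.  It is {\bf
admissible} if moreover $\det(1-P_\gamma)\neq0$ for every closed orbit
$\gamma$, where $P_\gamma$ is the linearized return map.  Closed
orbits may be multiply covered, and $m(\gamma)$ denotes the
multiplicity.

Fix a connected regular covering $\Xt\to X$ with abelian deck group
$H$, on which $\alpha$ has a primitive $f$.  We write $H$
multiplicatively and set $\ell(h)=f(x)-f(hx)$.  The {\bf Novikov ring}
$\Lambda$ consists of the integer series $\sum a_hh$ having finitely
many terms with $\ell(h)<R$, for each $R$.  The series supported where
$\ell>0$ form a subset $\Lambda^+$, and $1+\Lambda^+$ is a group.  An
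admissible pair has a {\bf zeta function}
\[
\zeta=\exp\sum_\gamma
\frac{\operatorname{sign}\det(1-P_\gamma)}{m(\gamma)}\,[\gamma]
\;\in\;1+\Lambda^+ .
\]

A Morse--Smale pair has a {\bf Novikov complex} $(CN_*,\partial)$,
generated by the critical points of $f$.  It is free over $\Lambda$,
and one lift of each zero of $\alpha$ gives a basis.  The coefficient
$\langle\partial q,p\rangle$ counts flow lines from $q$ to $p$.  With
signs, it is the intersection number $\partial d_q\cdot\A(p)$, where
$d_q\subset\D(q)$ is a small disc around $q$ whose boundary is
transverse to the flow.

The total quotient ring $Q(\Lambda)$ is a finite sum of fields.
Taking the torsion of $CN_*$ over each of them, in a basis specified
by an Euler structure, gives an $H_1(X)$-equivariant map
$T_m:\Eul(X)\to Q(\Lambda)/\pm1$; see the appendices.  For an
admissible pair one defines
\[
I=T_m\cdot\zeta:\Eul(X)\longrightarrow Q(\Lambda)/\pm1 .
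\]
Forgetting the Euler structure leaves $\overline I\in Q(\Lambda)/\pm
H$.  Likewise the chain complex $C_*(\Xt)$ of a lifted smooth
triangulation has a torsion $\overline{T}(\Xt)\in Q(\Z[H])/\pm H$.
Let $\imath:Q(\Z[H])\to Q(\Lambda)$ be the inclusion.

\subsection{The main results}

These are Theorems A and B of \cite{h}.

\begin{theoremA}
For a fixed covering $\Xt$, any two admissible pairs whose 1-forms are
cohomologous have the same invariant $I$.
\end{theoremA}

\begin{theoremB}
Every admissible pair satisfies $\overline I=\imath(\overline T(\Xt))$.
\end{theoremB}

\subsection{Facts from Morse theory}

We use four standard facts.  None of them concerns closed orbits.

\begin{description}
\item[(M1) Genericity.]  Morse--Smale pairs are dense among the pairs
in a given cohomology class \cite{schwarz,pozniak}.  Two cohomologous
forms with nondegenerate zeroes are joined, within their class, by a
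path of forms each having finitely many zeroes.  (A generic path will
do \cite{cerf}.)

\item[(M2) Compactness.] \cite{schwarz,pozniak} For a Morse--Smale
pair, suppose that $x_j\to x$ in $\Xt$, that $T_j\to\infty$, and that
$f(\phi_{T_j}x_j)$ is bounded below.  Then $x$ lies in some $\A(p)$,
and a subsequence of $\phi_{T_j}x_j$ converges to a point of some
$\D(q)$.  Either $q=p$, or a possibly broken flow line runs from $p$
to $q$, in which case $|p|>|q|$ and $f(p)>f(q)$.

\item[(M3) Continuation.] \cite{schwarz,pozniak},
\cite[\S9]{families} Let $(\alpha+du_0,g_0)$ and $(\alpha+du_1,g_1)$
be Morse--Smale.  There are $\Lambda$-linear chain maps $\Psi:CN^0\to
CN^1$ and $\Psi':CN^1\to CN^0$, and chain homotopies from $\Psi'\Psi$
and $\Psi\Psi'$ to the identity.  In each of these four maps, the
coefficient of $q$ in the image of $p$ counts paths in $\Xt$ from $p$
to $q$ which solve equations of the form
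\begin{equation}
\label{eqn:cont}
\dot x=-g(t)^{-1}\bigl(\alpha+du(t)\bigr).
\end{equation}
Up to an arbitrarily small perturbation, $(u(t),g(t))$ moves in the
segment between $(u_0,g_0)$ and $(u_1,g_1)$, turning back at most
once.  In particular $\int\max_X|\partial_tu|\,dt$ exceeds
$2\max_X|u_1-u_0|$ by as little as we wish.

\item[(M4) Comparison.]  The Morse complex over $\Z[H]$ of a
real-valued Morse--Smale function on $X$ is simple homotopy equivalent
to $C_*(\Xt)$ \cite{milnor}.  For any Morse--Smale pair,
$H_*(CN)\simeq H_*(C_*(\Xt)\otimes\Lambda)$; this is Novikov's theorem
\cite{latour,pozniak}.
\end{description}

We call a field summand $F$ of $Q(\Lambda)$ {\bf acyclic} if
$C_*(\Xt)\otimes F$ is acyclic.  Since $F$ is flat over $\Lambda$,
(M4) shows that $T_m$ is nonzero in the acyclic summands and zero in
the others.

\subsection{Idea of the proof}

We show that the ratio of two values of $I$ is a power series with
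leading term $\pm1$, and that its logarithmic derivatives are
constants.  Such a series is equal to $\pm1$.

The first statement does not involve $\zeta$.  It holds because, to
leading order, the continuation map between nearby pairs is an
equivalence of complexes over $\Z$.  For the second, acyclicity
provides a chain $b$ in a cover of $X\times X$ which bounds a multiple
of the diagonal.  We intersect $b$ with a hypersurface of the
diagonal, and then move $b$ by flowing up in one factor and down in
the other.  The intersection number jumps at each closed orbit, and
the jumps add up to the logarithmic derivative of $\zeta$.  In the
limit $b$ becomes a contraction of $CN_*$, and the intersection number
becomes minus the logarithmic derivative of $T_m$.

Several ingredients come from earlier work.  The division into a
leading coefficient and a logarithmic derivative, and the use of a
chain contraction to read the latter as an intersection with a
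diagonal, are in \cite{hl1}, for infinite cyclic covers and inside a
level set.  Sch\"utz \cite{sch1,sch2} uses the Dennis trace for a
similar purpose.  Without Euler structures, the statement about
leading terms goes back to Latour \cite{latour} and Pajitnov
\cite{paj0}.  Our proof of it follows the small-step filtration method
used in Floer theory by Abouzaid and Kragh \cite{ak} and P\"oder
Balkest{\aa}hl \cite{pb}.  For 3-manifolds, Lescop \cite{lescop} and
Shimizu \cite{shimizu} expressed the logarithmic derivative of torsion
as a self-linking of the diagonal, and Watanabe \cite{watanabe}
related this to the zeta function of a fibration.  Usher \cite{usher}
computes linking numbers from a Morse complex and a count of gradient
chords.  Our contribution is to carry out such a computation for the
product flow, using only compactness and the Thom isomorphism, and to
observe that this suffices for the whole theorem.

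\section{Proof of invariance I: the leading term}
\label{sec:leading}

\begin{proposition}
\label{prop:leading}
The torsions of two cohomologous Morse--Smale pairs satisfy
$T_m^1=\pm\rho\,T_m^0$ for some $\rho\in1+\Lambda^+$.
\end{proposition}

\begin{proof}
It is enough to show that each pair $(\alpha,g)$ with finitely many
zeroes, degenerate or not, has a neighborhood $\mathcal U$ within
which the proposition holds.  Indeed by (M1), the two given pairs are
then linked by a finite chain of such neighborhoods, with a
Morse--Smale pair in each overlap.

Choose $r$ so that the closed $2r$-balls around the zeroes of $\alpha$
are embedded and disjoint.  From now on a ``ball'' is one of the
concentric open $r$-balls, or a lift of one to $\Xt$.  Let $\mu>0$ be
the minimum of $|\alpha|$ outside the balls.  For $\eta<\mu/2$, let
$\mathcal U$ be the convex set of pairs $(\alpha+du,g')$ with
$\|u\|_{C^1}<\eta$ and $g/4<g'<4g$.  Each critical point $p\in\Xt$ of
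such a pair lies in a ball.  Define its {\bf height} $z(p)$ to be the
value of $f$ at the center.

Take two Morse--Smale pairs in $\mathcal U$.  In (M3) we may assume
that the paths stay in $\mathcal U$ and that
$\int\max|\partial_tu|\,dt<5\eta$.  Along a solution of
\eqref{eqn:cont} we have, with norms taken in the metric $g$,
\[
-\frac{d}{dt}\bigl(f+u(t)\bigr)(x(t))\;\ge\;
\tfrac14\,|\alpha+du(t)|\,|\dot x|-|\partial_tu| .
\]
If its ends $p$ and $q$ lie in different balls of $\Xt$, the solution
travels a distance at least $r$ outside the balls, so $f(p)-f(q)\ge\mu
r/8-7\eta$.  As $\eta\to0$, the critical points tend uniformly to the
centers.  We can therefore fix $\eta$ so that
\begin{equation}
\label{eqn:drop}
z(p)>z(q)\quad\text{unless $p$ and $q$ lie in the same ball of $\Xt$.}
\end{equation}
This also applies to the flow lines counted by the two differentials.

Define the {\bf local part} of a differential, or of a map in (M3), by
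keeping only the coefficients between points of the same ball of
$\Xt$.  By \eqref{eqn:drop}, taking local parts respects composition.
So in each ball, the local part of $\Psi$ is a homotopy equivalence of
finite free complexes over $\Z$.

Choose one lift of each ball of $X$.  This gives bases for $CN^0$,
$CN^1$, and the mapping cone $C$ of $\Psi$.  In each ball the local
part of $C$ is acyclic over $\Z$, hence a sum of complexes
$\Z\xrightarrow{1}\Z$.  Thus after a unimodular change of basis in
each ball, the basis splits so that $C_i=P_i\oplus Q_i$ and the block
$M_i:P_i\to Q_{i-1}$ of the differential has the identity matrix as
its local part.  Let $z_j$ be the common height of the $j$th
generators of $P_i$ and $Q_{i-1}$.  By \eqref{eqn:drop}, every $h$
occurring in the $(k,j)$ entry of $M_i-1$ has $\ell(h)>z_k-z_j$.  The
heights cancel in each term of the determinant, so
\[
\det M_i\in1+\Lambda^+ .
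\]
By \eqref{eqn:torsion} and \eqref{eqn:cone}, the torsions of $CN^1$
and $CN^0$ in our bases differ by the factor $\pm\rho$, where
$\rho=\prod_i\det(M_i)^{(-1)^i}\in1+\Lambda^+$.

Finally, the two bases belong to a common Euler structure.  The
segment between the two pairs gives a homotopy of vector fields with
zeroes only in the balls.  After a small perturbation, these zeroes
trace out a 1-chain in the balls.  Lift it to a chain $\tilde\omega$
in the chosen balls of $\Xt$.  If $\tilde\gamma$ bounds the signed sum
of the first basis, then $\tilde\gamma+\tilde\omega$ bounds that of
the second, as Appendix~\ref{app:euler} requires.  So $T^1_m=\pm\rho\,
T^0_m$ on one Euler structure, and by equivariance on all.
\end{proof}

\section{Proof of invariance II: the logarithmic derivative}
\label{sec:derivative}

A homomorphism $\theta:H\to\Z$ defines a derivation $\delta$ of
$\Lambda$ by $\delta h=\theta(h)h$.  It extends to each field summand
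of $Q(\Lambda)$.

\begin{proposition}
\label{prop:derivative}
Let $I_0$ and $I_1$ be the invariants of two cohomologous admissible
pairs, evaluated on an Euler structure.  In each acyclic summand $F$,
and for each $\theta$, the difference $\delta I_1/I_1-\delta I_0/I_0$
is an integer.
\end{proposition}

\subsection{Pushing a chain down the flow}

Consider any Morse--Smale pair.  Call a singular $k$-chain $b$ in
$\Xt$ {\bf generic} if $b$ misses $\A(p)$ whenever $|p|>k$, and
$\partial b$ misses $\A(p)$ whenever $|p|\ge k$.  For such a chain put
\[
J(b)=\sum_{|p|=k}\bigl(b\cdot\A(p)\bigr)\,p .
\]
The first part of the next lemma is well known,
cf.\ \cite{hl1,sch1}.

\begin{lemma}
\label{lem:push}
Let $b$ be a generic $k$-chain.
\begin{description}
\item[\rm(a)] $J(b)$ is a well defined element of $CN_k$, and
$\partial J(b)=J(\partial b)$.
\item[\rm(b)] Let $S\subset\Xt$ be a compact cooriented submanifold of
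codimension $k$, without boundary, which misses $\D(p)$ whenever
$|p|<k$.  Then for all large $T$,
\[
\phi_Tb\cdot S=\sum_{|p|=k}\bigl(b\cdot\A(p)\bigr)\bigl(\D(p)\cdot S\bigr).
\]
\end{description}
\end{lemma}

\begin{proof}
Fix $a\in\R$.  Let $U_k$ be the complement of all $\A(p)$ with $|p|>k$
and $f(p)\ge a$.  Suppose $x_j\in\A(q_j)$, with $f(q_j)\ge a$ and
$x_j\to x$.  Apply (M2) with $\phi_{T_j}x_j$ within $1/j$ of $q_j$.
We find that along a subsequence $q_j$ is a fixed point $q$, and that
$x$ lies either in $\A(q)$ or in some $\A(p)$ with $|p|>|q|$ and
$f(p)>a$.  Hence $U_k$ is open, and $U_k\setminus U_{k-1}$ is a
properly embedded submanifold of $U_k$, whose components are the
$\A(p)$ with $|p|=k$ and $f(p)\ge a$.  By the Thom isomorphism, the
corresponding discs $d_p$ form a basis of $H_k(U_k,U_{k-1})$, and
\begin{equation}
\label{eqn:thom}
[b]=\sum_{|p|=k,\;f(p)\ge a}\bigl(b\cdot\A(p)\bigr)[d_p]
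\;\in\;H_k(U_k,U_{k-1}).
\end{equation}
In particular this sum is finite.  The boundary map to
$H_{k-1}(U_{k-1},U_{k-2})$ sends $[b]$ to $[\partial b]$, and acts on
the discs as the Novikov differential, truncated at level $a$.
Letting $a\to-\infty$ proves (a).

For (b), take $a<\min_Sf$.  If $K\subset U_{k-1}$ is compact, then
$\phi_TK$ misses $S$ for all large $T$.  Otherwise (M2) would give $p$
and $q$ such that $\A(p)$ meets $K$ and $\D(q)$ meets $S$, with
$|p|\ge|q|\ge k$ and $f(p)\ge f(q)>a$, which contradicts $K\subset
U_{k-1}$.  By \eqref{eqn:thom}, $b$ is the sum of
$\sum(b\cdot\A(p))d_p$, a boundary, and a chain in $U_{k-1}$.  After
we apply $\phi_T$ with $T$ large, the last two terms have intersection
number zero with $S$.  Also $\phi_Td_p\cdot S=\D(p)\cdot S$ for large
$T$, because the discs $\phi_Td_p$ exhaust $\D(p)$ and their
boundaries eventually miss $S$.  The terms with $f(p)<a$ vanish, since
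then $\D(p)$ misses $S$.
\end{proof}

\subsection{The product flow}
\label{sec:product}

Let $Y=(\Xt\times\Xt)/H$, the quotient by the diagonal action.  This
is a covering of $X\times X$, with $H$ acting by $h(x,y)=(x,hy)$.  It
contains the diagonal $\Delta\simeq X$, whose translates $h\Delta$ are
disjoint.  An admissible pair on $X$ gives the flow
\[
\Phi_t(x,y)=(\phi_{-t}x,\phi_ty)
\]
on $Y$, which is the downward gradient flow of $f(y)-f(x)$.  It comes
from a Morse--Smale pair on $X\times X$ with the same Novikov ring, so
Lemma~\ref{lem:push} applies to it.  Its critical points are the pairs
$(p,q)$, of index $n-|p|+|q|$, and
\[
\D(p,q)=\A(p)\times\D(q),\qquad \A(p,q)=\D(p)\times\A(q).
\]
Orient $\Delta$ as $X$, orient $\A(p)$ so that
$T_pX=T_p\A(p)\oplus T_p\D(p)$, and give $\D(p,q)$ the product
orientation.

If $X$ is not orientable, we twist all chains, orientations and
coorientations in $Y$ by the orientation system of the first factor.
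The proof of Lemma~\ref{lem:push} is unaffected.  Each orientation or
coorientation we choose in $Y$ reverses with the local orientation of
$X$, so it is well defined in the twisted sense, and the signs below
can be computed in any local orientation.

At a point of a flow line from $q$ to $p$ with sign $\sigma$, where
$|p|=i$ and $|q|=i+1$, put $v=-V$.  There are oriented subspaces $A$
and $B$, of dimensions $n-i-1$ and $i$, with
\begin{equation}
\label{eqn:split}
TX=\R v\oplus A\oplus B,\qquad T\A(p)=\R v\oplus A,\qquad
T\D(q)=\sigma(\R v\oplus B).
\end{equation}
Thus $TX=(-1)^{n-i-1}\sigma A\oplus T\D(q)$.  The same line, viewed as
a flow line of $\phi_{-t}$ from $p$ to $q$, has tangent vector $-v$
and therefore sign $(-1)^{n-i}\sigma$.  It follows that for all $p,q$,
\begin{equation}
\label{eqn:product}
\partial(p,q)=(-1)^{n-|p|}\Bigl(\sum_{p'}\langle\partial p',p\rangle(p',q)
+\sum_{q'}\langle\partial q,q'\rangle(p,q')\Bigr),
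\end{equation}
where in the second sum the sign comes from moving $v$ past $T\A(p)$.

Let $E_{qp}$ be the $\Lambda$-linear endomorphism of $CN_*$ which
sends $p$ to $q$ and kills the critical points outside $Hp$.  Identify
$(p,q)$ with $E_{qp}$ if its index is $n$, and with
$(-1)^{n-|p|}E_{qp}$ if its index is $n+1$.  Then Novikov chains of
$Y$ in these two degrees are endomorphisms of $CN_*$ of degrees $0$
and $1$, and \eqref{eqn:product} becomes $c\mapsto c\partial+\partial
c$.

The intersection of $\Delta$ with $\A(p,q)$ is $\D(p)\cap\A(q)$.  For
$|q|\ge|p|$ this is empty unless $p=q$, when it is one positive point.
So $\Delta$ is generic and $J(\Delta)$ is the identity.

\subsection{The intersection formula}

Choose a smooth function $\vartheta:\Xt\to\R$ with
$\vartheta(hx)=\vartheta(x)+\theta(h)$, and let $\Sigma\subset X$ be
the image of $\vartheta^{-1}(\Z)$.  By Sard's theorem we can add a
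constant to $\vartheta$ so that $\Sigma$ is a regular level which, for
both admissible pairs in Proposition~\ref{prop:derivative}, avoids the
zeroes and is transverse to the countably many closed orbits and flow
lines of index difference one.  Let $S\subset\Delta$ be the copy of
$\Sigma$.  It has codimension $n+1$ in $Y$, and we coorient it by the
map $(\vartheta(x),\,x-y)$, written in an oriented chart of $X$.  For
an $(n+1)$-chain $b$ whose boundary misses every $hS$, put
\[
\langle b,S\rangle=\sum_{h\in H}(b\cdot hS)\,h .
\]
This is $\Z[H]$-linear in $b$.  For small $\epsilon>0$ the chain
$\Phi_\epsilon\Delta$ misses every $hS$, because $V$ does not vanish
on $\Sigma$.

Fix a basis of $CN_*$ consisting of critical points.  Let $\delta$ act
on matrices entry by entry, and let $\str$ denote the alternating sum
of traces.

\begin{lemma}
\label{lem:formula}
Let $b$ be a generic $(n+1)$-chain in $Y$ with $\partial
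b=\lambda\Delta$, where $\lambda\in\Z[H]$, and let $c=J(b)$.  Then
$c\partial+\partial c=\lambda$, and for small $\epsilon>0$,
\[
-\langle\Phi_\epsilon b,S\rangle\equiv
\str(c\,\delta\partial)+\lambda\,\frac{\delta\zeta}{\zeta}
\pmod{\Z\lambda}.
\]
\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:push}(a).  For the second, let
$G_T$ be the track of $\Delta$ under $\Phi_t$ for $\epsilon\le t\le
T$.  We can parametrize it by $(t,x)\mapsto(x,\phi_{2t}x)$.  The track
of $b$ has boundary $\Phi_Tb-\Phi_\epsilon b-\lambda G_T$.  Hence
\begin{equation}
\label{eqn:track}
\langle\Phi_\epsilon b,S\rangle=\lim_{T\to\infty}\langle\Phi_Tb,S\rangle
-\lambda\lim_{T\to\infty}\langle G_T,S\rangle ,
\end{equation}
where, as we now check, each coefficient on the right is defined and
constant for large $T$.

{\em Closed orbits.}  The intersections of $G_T$ with $hS$ are the
points where closed orbits of class $h$ and duration at most $2T$
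cross $\Sigma$.  There are finitely many orbits $\gamma$ in this
class.  At a crossing, write $TX=\R v\oplus T\Sigma$.  The derivative
of $(\vartheta(x),x-\phi_{2t}x)$ is
\[
(t,s,y)\longmapsto\bigl(s\,d\vartheta(v),\;-2t+*,\;(1-P_\gamma)y\bigr),
\]
where $*$ depends only on $y$.  Its determinant is
$2\,d\vartheta(v)\det(1-P_\gamma)$.  Over the points where the image
of $\gamma$ meets $\Sigma$, the signs of $d\vartheta(v)$ add up to
$\theta([\gamma])/m(\gamma)$.  Therefore
\begin{equation}
\label{eqn:orbits}
\lim_{T\to\infty}\langle G_T,S\rangle=\delta\log\zeta=\delta\zeta/\zeta .
\end{equation}

{\em Flow lines.}  The intersections of $\D(p,q)$ with $hS$ are the
points where flow lines from $q$ to $hp$ cross $\Sigma$.  There are
none if $(p,q)$ has index at most $n$, so Lemma~\ref{lem:push}(b)
applies to each $hS$.  Suppose the index is $n+1$.  In the splitting
\eqref{eqn:split}, the derivative of $(\vartheta(x),x-y)$ along
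$\D(p,q)$ is
\[
(s,y_A,s',y_B)\longmapsto
\bigl(s\,d\vartheta(v)+d\vartheta(y_A),\;s-s',\;y_A,\;-y_B\bigr).
\]
Its determinant is $(-1)^nd\vartheta(v)$, so the intersection has the
sign of $(-1)^n\sigma\,d\vartheta(v)$.  Let $\partial_\Sigma$ be
defined like $\partial$, but with each flow line weighted by its
algebraic number of crossings with $\Sigma$.  We have shown that
$E_{qp}=(-1)^{n-|p|}(p,q)$ contributes $(-1)^{|p|}$ times the $(p,q)$
entry of $\partial_\Sigma$.  Thus
\begin{equation}
\label{eqn:lines}
\lim_{T\to\infty}\langle\Phi_Tb,S\rangle=\str(\partial_\Sigma c)
=-\str(c\,\partial_\Sigma).
\end{equation}

Let $w$ be the diagonal integer matrix with entries
$w_p=\lfloor\vartheta(p)\rfloor$.  A flow line from $q$ to $hp$ has
weight $\theta(h)+w_p-w_q$, so
$\partial_\Sigma=\delta\partial+w\partial-\partial w$.  Consequently
\[
\str(c\,\partial_\Sigma)-\str(c\,\delta\partial)
=-\str\bigl((\partial c+c\partial)w\bigr)=-\lambda\str(w)\in\Z\lambda .
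\]
The lemma follows on substituting \eqref{eqn:orbits} and
\eqref{eqn:lines} into \eqref{eqn:track}.
\end{proof}

\begin{example}
Let $X=\R/\Z$ and $\Xt=\R$, with $h(x)=x+1$, $\ell(h)>0$ and
$\theta(h)=1$.  Then $Y$ is a cylinder, and we can take $b$ to be the
annulus with $\partial b=(h-1)\Delta$.  If $\Sigma$ is a point where
the flow moves to the right, then $\langle\Phi_\epsilon b,S\rangle=h$,
whether or not $\alpha$ has zeroes.  This is $-\lambda\,\delta I/I$
for $I=(1-h)^{-1}$.
\end{example}

\subsection{End of the proof}

Recall from Appendix~\ref{app:torsion} that each summand has the form
$F=eQ(\Lambda)$, where $e\in\Q[H]$ is an idempotent supported on the
torsion subgroup.

\begin{proof}[Proof of Proposition~\ref{prop:derivative}]
The subfield $F_0=eQ(\Z[H])$ of $F$ is the localization of $\Z[H]$ at
the elements $\lambda$ with $e\lambda\ne0$.  The chain complex of the
product cells in $Y$ is a tensor product over $\Z[H]$ whose second
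factor is $C_*(\Xt)$.  This factor is acyclic over $F_0$, so
$H_n(Y)\otimes F_0=0$.  Hence $\lambda\Delta=\partial b$ for some
finite chain $b$ and some $\lambda\in\Z[H]$ which is invertible in
$F$.  By general position we can move $b$, fixing its boundary, off
the countably many ascending manifolds of codimension greater than
$n+1$.  So we may assume that $b$ is generic for both product flows
$\Phi^0$ and $\Phi^1$.

For each flow, $c/\lambda$ is a contraction of $CN_*\otimes F$.  By
Lemmas~\ref{lem:formula} and~\ref{lem:dlog},
\begin{equation}
\label{eqn:linking}
\delta I_j/I_j\equiv-\lambda^{-1}\langle\Phi^j_\epsilon b,S\rangle
\pmod\Z,\qquad j=0,1 .
\end{equation}
(The choice of Euler structure affects the left side only by an
integer.)  Now let $G$ be the track of $\Delta$ under the isotopy from
$\Phi^0_\epsilon$ through the identity to $\Phi^1_\epsilon$.  As in
\eqref{eqn:track},
\[
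\langle\Phi^1_\epsilon b,S\rangle-\langle\Phi^0_\epsilon b,S\rangle
=\lambda\langle G,S\rangle .
\]
For small $\epsilon$ the chain $G$ is close to $\Delta$, so it misses
$hS$ for every $h\neq1$.  Thus $\langle G,S\rangle$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem A]
Zeta functions lie in $1+\Lambda^+$, so Proposition~\ref{prop:leading}
gives $I_1=\pm\rho I_0$ with $\rho\in1+\Lambda^+$.  Since $I_0$
vanishes in the other summands, it suffices to show that $e\rho=e$
when $F=eQ(\Lambda)$ is acyclic.

By Proposition~\ref{prop:derivative}, for each $\theta$ there is an
integer $k$ with $\delta(e\rho)=k\,e\rho$.  This says that $\theta=k$
on the support of the series $e\rho$.  The part of $e\rho$ with
$\ell=0$ is $e$, which is nonzero and supported on torsion elements.
So $k=0$.  As $\theta$ was arbitrary, the whole support of $e\rho$
consists of torsion elements.  These have $\ell=0$, and hence
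$e\rho=e$.
\end{proof}

\section{Proof of Theorem B}
\label{sec:B}

As in \cite{h}, we reduce to the exact case by a device of Latour and
Sikorav, here in the form given by Po\'zniak \cite{pozniak}.

Let $V=g_0^{-1}du$ be the Morse--Smale gradient of a function
$u:X\to\R$.  Choose a form $\alpha'$ cohomologous to $\alpha$ which
vanishes near the critical points of $u$.  For large $N$, the form
$\beta=\alpha'+N\,du$ satisfies $\beta(V)>0$ wherever $V\ne0$.
Metrics $g'$ with $g'(V,\cdot)=\beta$ then exist locally: use $Ng_0$
near a critical point, and elsewhere declare $V$ orthogonal to
$\ker\beta$ with $|V|^2=\beta(V)$.  The condition on $g'$ is convex,
so a partition of unity gives a global such metric.

The pair $(\beta,g')$ has vector field $V$, which has no closed
orbits.  So it is admissible, $\zeta=1$, and its Novikov complex is
the Morse complex of $u$ tensored with $\Lambda$.  Extending a field
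changes neither acyclicity nor torsion.  By Theorem A,
\begin{equation}
\label{eqn:exact}
I(\alpha,g)=I(\beta,g')=\imath\circ T_m(du,g_0).
\end{equation}
Modulo $\pm H$, the right side is $\imath(\overline T(\Xt))$ by (M4).
\qed

\section{Conclusion}
\label{sec:conclusion}

\paragraph{Bifurcations.}
The multiply broken orbits studied in \cite{h} occur only at
nonadmissible pairs, and they change $T_m$ and $\zeta$ by elements of
$1+\Lambda^+$.  We never have to examine them, because
\S\ref{sec:leading} works modulo this group, while
\S\ref{sec:derivative} uses only the two given flows.

\paragraph{Refinements.}
It is sketched in \cite{h} that Theorem B remains true when the
simplicial torsion is also refined by an Euler structure.  Equation
\eqref{eqn:exact} holds on $\Eul(X)$, so it reduces this refinement to
the case of one real-valued Morse function, just as in \cite{h}; we do
not pursue that case.  Nor do we treat the nonabelian and nonacyclic
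generalizations, for which see \cite{sch1,sch2}.

\appendix

\section{The algebra of torsion}
\label{app:torsion}

Let $e$ run over the primitive idempotents of the rational group ring
of the torsion subgroup of $H$.  Then $Q(\Lambda)=\bigoplus_e
eQ(\Lambda)$, and similarly for $\Z[H]$.  Each summand is a field
(cf.\ \cite{hl2,turaev}).  Indeed $e(\Lambda\otimes\Q)$ is a ring of
series on a free abelian group with coefficients in a cyclotomic
field, and looking at lowest terms shows that it is a domain.  Torsion
over $\Lambda$ or $\Z[H]$ is defined one summand at a time.

Over a field, the torsion $\tau(C)$ of a finite based complex is zero
by convention if $C$ is not acyclic.  The complex is acyclic exactly
when the basis can be split, $C_i=P_i\oplus Q_i$, so that the blocks
$M_i:P_i\to Q_{i-1}$ of $\partial$ are invertible.  For any such
splitting \cite{hl2,turaev},
\begin{equation}
\label{eqn:torsion}
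\tau(C)=\pm\prod_i\det(M_i)^{(-1)^i}.
\end{equation}
Torsion is multiplicative in based short exact sequences
\cite[\S3]{milnor}.  So a chain map $\Psi:C^0\to C^1$ between acyclic
based complexes satisfies
\begin{equation}
\label{eqn:cone}
\tau(\operatorname{Cone}\Psi)=\pm\tau(C^1)/\tau(C^0).
\end{equation}
The signs in these two formulas depend only on the ranks and on the
splitting, and not on the field.

\begin{lemma}
\label{lem:dlog}
Let $\delta$ be a derivation of the field, and let $c$ be a map of
degree one with $c\partial+\partial c=1$.  Then
$\delta\tau/\tau=\str(c\,\delta\partial)$.
\end{lemma}

\begin{proof}
Let $c_0$ be $M_i^{-1}$ on $Q_{i-1}$ and zero on $P_{i-1}$.  Then
$c_0\partial+\partial c_0=1$, as one checks on the two summands of
$C_i=P_i\oplus\partial P_{i+1}$.  By \eqref{eqn:torsion},
\[
\str(c_0\,\delta\partial)
=\sum_i(-1)^i\operatorname{tr}(M_i^{-1}\delta M_i)=\delta\tau/\tau .
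\]
Both $c-c_0$ and $\delta\partial$ anticommute with $\partial$.  Their
product is therefore a chain endomorphism of an acyclic complex, and
so $\str((c-c_0)\,\delta\partial)=0$.
\end{proof}

\section{Euler structures}
\label{app:euler}

We recall Turaev's Euler structures \cite{turaev:euler} in the form
used in \cite{h}.  For a vector field $V$ with nondegenerate zeroes,
consider 1-chains $\gamma$ in $X$, modulo boundaries, such that
$\partial\gamma$ is the signed sum of the zeroes.  In a generic
homotopy from $V$ to another such field, the zeroes trace out a
1-chain $\omega$ in $X$, and we identify $\gamma$ with
$\gamma+\omega$.  This identification does not depend on the homotopy.
The resulting classes are the {\bf Euler structures}, and they form an
affine space $\Eul(X)$ over $H_1(X)$.

Given a basis $\{p\}$ of $CN_*$ consisting of critical points, choose
a 1-chain $\tilde\gamma$ in $\Xt$ with
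$\partial\tilde\gamma=\sum(-1)^{|p|}p$.  Its projection to $X$ is an
Euler structure $\xi$, and we say that the basis {\bf belongs} to
$\xi$.  The map $T_m$ is the $H_1(X)$-equivariant map whose value on
any such $\xi$ is the torsion of $CN_*$ in this basis.  This includes
the case without zeroes, where the basis is empty and the torsion is
$1$.

\end{document}
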